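\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coz}{coz}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}
\title[Few operators on Banach spaces $C_0(L^n)$ in ZFC]{Few operators on Banach spaces $C_0(L^n)$ in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With no additional set-theoretic axioms, we construct a non-metrizable scattered locally compact space $L$, of any prescribed countable height at least $2$, and determine all operators from $C_0(L^m)$ to $C_0(L^n)$ for all $m$ and $n$. Each is uniquely a sum of $(n+1)^m$ terms built from coordinate maps and operators with separable range. The case $m=n=2$ was obtained by Candido under Ostaszewski's principle $\clubsuit$. The description extends to multilinear operators and to functions with values in separable Banach spaces.
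\end{abstract}

\maketitle

\section{Introduction}

The question of how few operators a Banach space can have has led to many important constructions; see, for instance, \cite{Shelah}, \cite{GM}, \cite{AH}. If $L$ is an infinite scattered locally compact space, then $c_0$ is complemented in $C_0(L)$. The natural aim in this setting is therefore a non-separable $C_0(L)$ on which every operator is a multiple of the identity plus an operator with separable range. Such spaces were found under additional axioms by Koszmider \cite{Kos} and by Koszmider and Zieli\'nski \cite{KZ}, and then in ZFC by Koszmider and Laustsen \cite{KL}. Acuaviva \cite{AcuPoset} extended the last construction to families of spaces. Tensor products with a separable factor were studied in \cite{CanAlpha} and \cite{AcuTensor}.

Candido \cite{Can} took up the problem for squares, where more operators are unavoidable. Besides the identity $I$, there are the flip $J(f)(x,y)=f(y,x)$ and, for $g,h\in C_0(L)$, the operators
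\[M_g(f)(x,y)=g(y)f(x,x),\qquad N_h(f)(x,y)=h(x)f(y,y).\]
Separable range operators $R_1,\dots,R_4$ on $C_0(L)$ give a further operator
\begin{align*}
\left(\begin{smallmatrix}R_1&R_3\\R_2&R_4\end{smallmatrix}\right)(f)(x,y)
&=R_1(f(\cdot,y))(x)+R_2(f(\cdot,x))(y)\\
&\quad+R_3(f(y,\cdot))(x)+R_4(f(x,\cdot))(y).
\end{align*}
Assuming Ostaszewski's principle $\clubsuit$, he constructed a space $L$ of height $\omega$ for which these, together with the separable range operators, account for every operator on $C_0(L\times L)$ \cite[Theorem 1.1]{Can}. For higher powers he isolated the part of an operator that permutes the coordinates \cite[Theorem 5.1]{Can}. In \cite{CanBil} he described the bilinear operators $C_0(L)\times C_0(L)\to C_0(L)$ for the same space. He remarks there that the collapsing spaces used in these proofs cannot be obtained in ZFC, and leaves open whether the bilinear theorem holds in ZFC.

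In this paper we remove $\clubsuit$ from both theorems and extend them to all finite powers. To describe the operators that occur, put $[n]=\{1,\dots,n\}$ and let $\Pi(m,n)$ be the set of the $(n+1)^m$ partial maps from $[m]$ to $[n]$, the empty map included. For $\pi\in\Pi(m,n)$ write
\[U_\pi=[m]\setminus\dom\pi,\qquad V_\pi=[n]\setminus\ran\pi .\]
If $X$ and $Y$ are Banach spaces, an operator $R:C_0(L^{U_\pi},X)\to C_0(L^{V_\pi},Y)$ lifts to an operator $R^{[\pi]}:C_0(L^m,X)\to C_0(L^n,Y)$ by
\begin{equation}\label{eq:lift}
R^{[\pi]}(f)(x)=R\bigl(f(x\circ\pi,\cdot)\bigr)(x|_{V_\pi}).
\end{equation}
That is, the $j$-th variable of $f$ is set equal to $x_{\pi(j)}$ for $j\in\dom\pi$, the operator $R$ acts on the remaining variables, and the result is evaluated at the unused coordinates of $x$. Our main result is the following theorem of ZFC.

\begin{theorem}\label{thm:main}
For each ordinal $2\le\eta<\omega_1$ there is a separable, non-metrizable, scattered, locally compact Hausdorff space $L$ of height $\eta$ with the following property. For all integers $m,n\ge0$, all separable Banach spaces $X,Y$ and every operator $T:C_0(L^m,X)\to C_0(L^n,Y)$, there are unique separable range operators $R_\pi:C_0(L^{U_\pi},X)\to C_0(L^{V_\pi},Y)$ such that
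\[T=\sum_{\pi\in\Pi(m,n)}R_\pi^{[\pi]}.\]
If $\eta$ is finite and $Y=\R$, then every $R_\pi$ factors through $c_0$.
\end{theorem}

For $m=n=2$ and $X=Y=\R$ we obtain the next statement. Its case $\eta=\omega$ is \cite[Theorem 1.1]{Can} without $\clubsuit$.

\begin{corollary}\label{cor:square}
For the space $L$ of Theorem \ref{thm:main}, every operator on $C_0(L\times L)$ has exactly one representation
\[T=pI+qJ+M_g+N_h+\begin{pmatrix}R_1&R_3\\R_2&R_4\end{pmatrix}+S,\]
where $p,q\in\R$, $g,h\in C_0(L)$, and $R_1,\dots,R_4,S$ have separable range.
\end{corollary}

The same space has few multilinear operators. The case $m=2$, $n=1$ below is the main theorem of \cite{CanBil}, again without $\clubsuit$.

\begin{theorem}\label{thm:multi}
The space $L$ in Theorem \ref{thm:main} can be chosen so that, for all $m,n\geq 0$ and every bounded $m$-linear map $G:C_0(L)^m\to C_0(L^n)$, there are unique bounded multilinear maps $R_\pi:C_0(L)^{U_\pi}\to C_0(L^{V_\pi})$ with separable range such that
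\[G(f_1,\dots,f_m)(x)=\sum_{\pi\in\Pi(m,n)}\Bigl(\prod_{j\in\dom\pi}f_j(x_{\pi(j)})\Bigr)R_\pi\bigl((f_j)_{j\in U_\pi}\bigr)(x|_{V_\pi}).\]
\end{theorem}

Both theorems follow from one condition on $L$, which we call the \emph{gluing property} (Definition \ref{def:gluing}). Roughly, it says that, outside a countable set, an operator cannot distinguish two points that its arguments do not distinguish. We show that Candido's space also has this property, so the descriptions above hold for all of its powers too.

Our construction owes several ideas to earlier work. Destroying unwanted maps by taking unions of members of an almost disjoint family goes back to Mr\'owka \cite{Mro}; for function spaces, see Marciszewski \cite{Mar}. Koszmider and Laustsen \cite{KL} combined this with a dichotomy for Borel sets due to van Engelen, Kunen and Miller \cite{EKM}. Their theorem is the scalar case $m=n=1$, $\eta=2$ of Theorem \ref{thm:main}, and for a vector-valued version of that case see \cite{AcuTensor}. The gluing property is modelled on the way \cite{Can} forces different points to a common limit. What is particular to our construction is that the points of $L$ are selected from a Borel family \emph{closed under finite unions}, in such a way that every sufficiently large Borel set of tuples is met. No operator is examined until the space is complete, and this lets us treat all powers together.

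Section \ref{sec:basic} fixes notation and records two standard lemmas. In Section \ref{sec:gluing} we define the gluing property and construct spaces that have it. Section \ref{sec:aux} derives from it an expansion formula for multilinear operators. In Section \ref{sec:operators} we use this formula to split off the terms $R_\pi^{[\pi]}$ one at a time, which proves the results above. Section \ref{sec:geometry} gives applications to the isomorphic structure of the spaces $C_0(L^n,X)$.

\section{Basic Terminology}\label{sec:basic}

Topological spaces are Hausdorff, Banach spaces are real, and linear or multilinear \emph{operators} are bounded. We write $X\sim Y$ for isomorphic Banach spaces, $\chi_A$ for the characteristic function of $A$, and $\cc$ for the cardinality of the continuum. The \emph{height} of a scattered space $Z$ is the least ordinal $\beta$ for which the Cantor--Bendixson derivative $Z^{(\beta)}$ is empty.

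From now on, $L$ denotes an uncountable locally compact space in which every point has a countable neighborhood. Its compact subsets are countable. Hence $L$ is scattered and first countable, and it has a base of compact open sets. The same holds for its finite powers. Recall that $C_0(L)^*=\ell_1(L)$ and that $C_0(L)$ contains no copy of $\ell_1$; see \cite{Se}.

For a finite set $S$, points of $L^S$ are functions from $S$ to $L$, and $L^n=L^{[n]}$. If $S$ and $V$ are disjoint, $x\in L^S$ and $a\in L^V$, then $(x,a)$ is the corresponding point of $L^{S\cup V}$. The space $L^\emptyset$ is a singleton, so $C_0(L^\emptyset,Y)=Y$. A multilinear map with no arguments is an element of its target space. For a tuple $g=(g_j)_{j\in U}$ of functions on $L$, let
\[\coz(g)=\{u\in L: g_j(u)\ne0\text{ for some }j\in U\}.\]
This set is countable when all the $g_j$ belong to $C_0(L)$.

The functions $\bigotimes_{j\in U}g_j\otimes e$, with $g_j\in C_0(L)$ and $e\in X$, span a dense subspace of $C_0(L^U,X)$. We also identify $C_0(L^{S\cup V},Y)$ with $C_0(L^S,C_0(L^V,Y))$. Since $x\mapsto x\circ\pi$ embeds $L^{\ran\pi}$ as a closed subset of $L^{\dom\pi}$, this identification shows that \eqref{eq:lift} defines an operator with $\|R^{[\pi]}\|\le\|R\|$.

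\begin{lemma}\label{lem:sep}
Let $Y$ be a separable Banach space. A set $H\subset C_0(L^S,Y)$ is separable if and only if there is a countable $N\subset L$ such that all members of $H$ vanish outside $N^S$. If $L$ has finite height, every separable range operator into $C_0(L^S)$ factors through $c_0$.
\end{lemma}

\begin{proof}
Each member of $C_0(L^S,Y)$ vanishes outside a $\sigma$-compact, hence countable, set. A set $N$ that works for a countable dense subset of $H$ works for $H$. Conversely, given $N$, let $O$ be the interior of $N^S$. Then $H\subset C_0(O,Y)$, which is separable because $O$ is locally compact and second countable. If $L$ has finite height, so does $O$. In that case $C_0(O)$ is finite-dimensional or isomorphic to $c_0$, by \cite{BP}.
\end{proof}

The next lemma rests on the well-known approximability of multilinear forms on $C(K)$ for scattered $K$; compare \cite[Section 3]{CanBil} for the bilinear case. We include a proof.

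\begin{lemma}\label{lem:ext}
Every bounded $m$-linear form $\varphi$ on $C_0(L)^m$ has a unique $m$-linear extension to $\ell_\infty(L)^m$ that is continuous on bounded sets for the topology of pointwise convergence. The extension has the same norm. Moreover, there is a countable $N\subset L$ such that its value at $(f_1,\dots,f_m)$ depends only on the restrictions $f_j|_N$.
\end{lemma}

\begin{proof}
Let $\mathcal L_m$ be the Banach space of bounded $m$-linear forms. Call a form \emph{elementary} if it is a linear combination of forms $f\mapsto\prod_j f_j(z_j)$ with $z\in L^m$. We show by induction that $\mathcal L_m$ has the Schur property and that the elementary forms are dense in it. This is clear for $\mathcal L_0=\R$.

Identify $\mathcal L_{m+1}$ with the space of operators from $C_0(L)$ to $\mathcal L_m$. Let $(T_k)$ be weakly null in this space, and let $(f_k)$ be any sequence in the unit ball of $C_0(L)$. For $\psi\in\mathcal L_m^*$, the sequence $(T_k^*\psi)$ is weakly null in $\ell_1(L)$, hence norm null. So $(T_kf_k)$ is weakly null in $\mathcal L_m$, hence norm null. Thus $\|T_k\|\to0$.

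By Rosenthal's $\ell_1$ theorem, every bounded sequence in $C_0(L)$ has a weakly Cauchy subsequence. Hence every operator from $C_0(L)$ to the Schur space $\mathcal L_m$ is compact. It is then a norm limit of finite rank operators, because $\ell_1(L)$ has the approximation property; see \cite[Chapter 4]{Ryan}. Finite rank operators are limits of elementary forms by the inductive hypothesis. This completes the induction.

On any finite set, a bounded function agrees with a member of $C_0(L)$ of no greater norm. This gives uniqueness of the extension. It also shows that an elementary form has the same norm on $\ell_\infty(L)^m$ as on $C_0(L)^m$. A sequence of elementary forms converging to $\varphi$ therefore converges uniformly on bounded subsets of $\ell_\infty(L)^m$. Its limit is the required extension, and $N$ can be taken to consist of the points occurring in the sequence.
\end{proof}

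We say that such a set $N$ \emph{determines} $\varphi$. If $G:C_0(L)^m\to C_0(L^n)$ is a multilinear operator and $f\in\ell_\infty(L)^m$, then $G(f)(x)$ denotes the value at $f$ of the extension of the form $G(\cdot)(x)$. For discontinuous $f$, this need not be continuous in $x$.

\section{Gluing Spaces and a Bernstein Construction}\label{sec:gluing}

In this section we introduce the property of $L$ on which all later arguments depend, and we construct examples in ZFC. For distinct $u,v\in L$, we call $x,\bar x\in L^n$ \emph{$(u,v)$-adjacent} if $\bar x$ is obtained from $x$ by changing one coordinate from $u$ to $v$.

\begin{definition}[Gluing Property]\label{def:gluing}
A set $M\subset L$ is a \emph{gluing set} for a multilinear operator $G:C_0(L)^m\to C_0(L^n)$ if
\[G(f)(x)=G(f)(\bar x)\]
whenever $u,v\in L\setminus M$ are distinct, $x,\bar x$ are $(u,v)$-adjacent, and $f\in C_0(L)^m$ satisfies $f_j(u)=f_j(v)$ for all $j$. The space $L$ has the \emph{gluing property} if, for all $m,n\ge0$, every such $G$ has a countable gluing set.
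\end{definition}

For $n=0$ the condition is vacuous, and for $m=0$ it follows from Lemma \ref{lem:sep}.

Fix $2\le\eta<\omega_1$ and let $Z$ be the ordinal interval $[0,\omega^\eta)$. This is a countable locally compact space of height $\eta$. Give the binary tree $2^{<\omega}$ the discrete topology and put $D=2^{<\omega}\times Z$. Both $Z$ and $D$ have only countably many compact open subsets. For $A\subset D$, $s\in2^{<\omega}$ and $l<\omega$, write
\[A(s)=\{z\in Z:(s,z)\in A\},\qquad A^l=\{(s,z)\in A:|s|\ge l\}.\]

\begin{definition}
A \emph{block} is a pair $p=(A_p,t_p)$, where $A_p\subset D$ and $t_p$ is a nonempty finite sequence of elements of $2^\omega$, such that:
\begin{itemize}
\item[(a)] for some $\beta<\eta$, all the sections $A_p(s)$ are compact open subsets of $Z$ of height at most $\beta$;
\item[(b)] the set $\{s:A_p(s)\ne\emptyset\}$ is infinite, and each of its members is an initial segment of a term of $t_p$.
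\end{itemize}
The \emph{trace} $\tr(p)$ is the set of terms of $t_p$. The \emph{join} of two blocks is the block $p\vee q=(A_p\cup A_q,\,t_p{}^\frown t_q)$.
\end{definition}

The set $P$ of blocks is a Borel subset of the Polish space $2^D\times\bigsqcup_{k\ge1}(2^\omega)^k$, since (a) and (b) involve only quantifiers over countable sets. The relation $\tr(p)\cap\tr(q)\ne\emptyset$ is closed in $P^2$. If $\tr(p)\cap\tr(q)=\emptyset$, then $A_p\cap A_q$ has only finitely many nonempty sections, so it is compact and open in $D$.

A family $\mathcal F\subset P^k$ is \emph{separated} if the sets $\tr(r_i)$, indexed by the pairs $(r,i)\in\mathcal F\times[k]$, are pairwise disjoint. A Borel set $B\subset P^k$, where $k\geq1$, is \emph{wide} if it contains an uncountable separated family.

The first half of the next proof is a variant of the dichotomy from \cite{EKM} used in \cite{KL}. The second half is the usual construction of a Bernstein set. We use Mycielski's theorem \cite[Theorem 19.1]{Kec}: if $\Omega$ is a nonempty perfect Polish space and $F\subset\Omega^2$ is meager, then there is a Cantor set $C\subset\Omega$ such that $(r,r')\notin F$ for all distinct $r,r'\in C$.

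\begin{proposition}\label{prop:bernstein}
There is a set $\A\subset P$ of blocks with pairwise disjoint traces such that $|B\cap\A^k|=\cc$ for every $k\ge1$ and every wide set $B\subset P^k$.
\end{proposition}

\begin{proof}
We first show that a wide set $B$ contains a separated family of cardinality $\cc$. Passing to a wide subset, we may assume that the entries of each member of $B$ have pairwise disjoint traces. Give $B$ a Polish topology finer than the inherited one \cite[Theorem 13.1]{Kec}. Let $\mathcal F\subset B$ be uncountable and separated. After countably many of its points are removed, $\mathcal F$ has no isolated points in the new topology. Its closure $\Omega$ in $B$ is then a perfect Polish space. The set
\[F=\{(r,r')\in\Omega^2:\tr(r_i)\cap\tr(r'_j)\ne\emptyset\text{ for some }i,j\in[k]\}\]
is closed. It misses the dense set of pairs of distinct members of $\mathcal F$, so it is nowhere dense. Mycielski's theorem gives the required family.

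The set $P$ itself is wide, and there are at most $\cc$ wide sets. List them, for all $k$ together, as $(B_\xi)_{\xi<\cc}$, with each occurring $\cc$ times. Recursively choose $r^\xi\in B_\xi$ so that the traces of its entries are disjoint from each other and from all traces used earlier. This is possible because fewer than $\cc$ points of $2^\omega$ have been used before stage $\xi$, and each of them excludes at most one member of a separated family. Let $\A$ consist of all entries of all the $r^\xi$.
\end{proof}

\begin{theorem}\label{thm:construction}
For each $2\le\eta<\omega_1$ there is a separable, non-metrizable, locally countable, locally compact space $L$ of height $\eta$ with the gluing property. Moreover, $|L^{(\beta)}|=\cc$ for every $\beta<\eta$.
\end{theorem}

\begin{proof}
Take $\A$ from Proposition \ref{prop:bernstein} and let $L$ be the disjoint union of $D$ and $\A$. We keep $D$ as an open subspace, and give each $p\in\A$ the neighborhood base
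\[Q_p^l=\{p\}\cup A_p^l\qquad(l<\omega).\]
For distinct $p,q\in\A$ and large $l$, the sets $Q_p^l$ and $Q_q^l$ are disjoint. Also, $Q_p^l$ misses $\{s\}\times Z$ when $l>|s|$. Thus $L$ is Hausdorff. Each $Q_p^l$ is countable, compact and open. The set $D$ is dense, and $\A$ is a closed discrete set of cardinality $\cc$. So $L$ is separable and not metrizable.

If $p\in\A$ satisfies (a) with the bound $\beta<\eta$, then $Q_p^0\cap L^{(\beta)}\subset\{p\}$, so $p\notin L^{(\beta+1)}$. As $D$ has height $\eta$, so does $L$. Now let $1\le\beta<\eta$, and choose a nondecreasing sequence $(\gamma_l)$ with $\sup_l(\gamma_l+1)=\beta$. The blocks
\[\Bigl(\bigcup_{l<\omega}\{t|_l\}\times[0,\omega^{\gamma_l}],\ (t)\Bigr)\qquad(t\in2^\omega)\]
form a compact separated subset of $P$, so $\cc$ of them belong to $\A$. Each of these is an accumulation point of $L^{(\gamma)}$ for every $\gamma<\beta$. Hence $|L^{(\beta)}|=\cc$.

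It remains to prove the gluing property. Let $\mathcal C$ be the countable set of characteristic functions of compact open subsets of $D$, and put $\theta_p=\chi_{Q_p^0}$ for $p\in\A$. If $O\subset L$ is compact and open, then $O\cap\A$ is finite and $\chi_O-\sum_{p\in O\cap\A}\theta_p$ lies in the span of $\mathcal C$. So $\mathcal C$ and the $\theta_p$ span a dense subspace of $C_0(L)$.

For distinct $u,v\in\A$, this subspace meets the closed hyperplane $\{f:f(u)=f(v)\}$ in a dense subset of that hyperplane. Since $\theta_u+\theta_v-\max(\theta_u,\theta_v)\in\mathcal C$, the hyperplane is the closed linear span of
\[\mathcal E_{u,v}=\mathcal C\cup\{\theta_p:p\in\A\setminus\{u,v\}\}\cup\{\max(\theta_u,\theta_v)\}.\]

Suppose that $G:C_0(L)^m\to C_0(L^n)$ has no countable gluing set. Fix a countable set $N$ with $D\subset N\subset L$ that determines all the forms $G(\cdot)(d)$, $d\in D^n$. By recursion on $\alpha<\omega_1$, choose points $u_\alpha,v_\alpha\in L\setminus N$, all distinct, together with $(u_\alpha,v_\alpha)$-adjacent points $x^\alpha,\bar x^\alpha$ and a tuple $f^\alpha\in C_0(L)^m$, such that $f_j^\alpha(u_\alpha)=f_j^\alpha(v_\alpha)$ for all $j$ and
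\begin{equation}\label{eq:failure}
G(f^\alpha)(x^\alpha)\ne G(f^\alpha)(\bar x^\alpha).
\end{equation}
By multilinearity and continuity, we may take every $f^\alpha_j$ in $\mathcal E_{u_\alpha,v_\alpha}$.

Let $W_\alpha\subset\A$ be the finite set consisting of $u_\alpha$, $v_\alpha$, the coordinates of $x^\alpha$ that lie in $\A$, and the points $p$ for which $\theta_p$ is an entry of $f^\alpha$. Passing to an uncountable set of indices, we may assume that the $W_\alpha$ have the same size and form a $\Delta$-system with root $W$. Discarding countably many indices, we may also assume that $W_\alpha\setminus W$ misses $N$ and contains $u_\alpha$ and $v_\alpha$. Enumerate it without repetitions as
\[W_\alpha\setminus W=\{u_\alpha,v_\alpha,r_2^\alpha,\dots,r_k^\alpha\},\qquad\text{and put}\quad r_1^\alpha=u_\alpha\vee v_\alpha .\]
The block $r^\alpha_1$ is not in $\A$, since its trace properly contains $\tr(u_\alpha)$. Thus the tuples $r^\alpha=(r_1^\alpha,\dots,r_k^\alpha)$ form an uncountable separated family in $(P\setminus N)^k$.

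There are only countably many possibilities for the data listed below. After a further refinement we therefore have partial maps $\lambda\in\Pi(m,k)$ and $\kappa\in\Pi(n,k)$, functions $f_j\in\mathcal C\cup\{\theta_p:p\in W\}$ for $j\notin\dom\lambda$, and points $x_i\in D\cup W$ for $i\notin\dom\kappa$, such that for every $\alpha$
\[
f_j^\alpha=\begin{cases}f_j& j\notin\dom\lambda,\\ \max(\theta_{u_\alpha},\theta_{v_\alpha})&\lambda(j)=1,\\ \theta_{r^\alpha_{\lambda(j)}}&\lambda(j)\ge2,\end{cases}
\qquad
\{x_i^\alpha,\bar x_i^\alpha\}\subset\begin{cases}\{x_i\}& i\notin\dom\kappa,\\ \{u_\alpha,v_\alpha\}&\kappa(i)=1,\\ \{r^\alpha_{\kappa(i)}\}&\kappa(i)\ge2.\end{cases}
\]

We now copy this configuration onto an arbitrary $r\in P^k$. Define $f^r\in\ell_\infty(L)^m$ by $f^r_j=f_j$ for $j\notin\dom\lambda$ and $f^r_j=\chi_{A_{r_{\lambda(j)}}}$ for $j\in\dom\lambda$. For $i\notin\dom\kappa$, fix a decreasing open neighborhood base $(O_i^l)_{l<\omega}$ at $x_i$. Put
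\[O^l(r)=\prod_{i\in\dom\kappa}A^l_{r_{\kappa(i)}}\times\prod_{i\notin\dom\kappa}(O_i^l\cap D)\subset D^n.\]
Let $B$ be the set of all $r\in(P\setminus N)^k$ such that
\[\exists\,\varepsilon\in\mathbb Q_{>0}\quad\forall\, l<\omega\quad\exists\, d,d'\in O^l(r):\quad|G(f^r)(d)-G(f^r)(d')|>\varepsilon.\]
For fixed $d\in D^n$, the function $r\mapsto G(f^r)(d)$ is continuous by Lemma \ref{lem:ext}, and the condition $d\in O^l(r)$ is clopen in $r$. Since $D^n$ and $N$ are countable, $B$ is Borel.

Each $r^\alpha$ belongs to $B$. Indeed, $f^{r^\alpha}$ and $f^\alpha$ agree on $N$, so $G(f^{r^\alpha})$ agrees on $D^n$ with the continuous function $G(f^\alpha)$. Both $x^\alpha$ and $\bar x^\alpha$ lie in the closure of every $O^l(r^\alpha)$, so \eqref{eq:failure} gives $r^\alpha\in B$. Hence $B$ is wide, and Proposition \ref{prop:bernstein} provides some $r\in B\cap\A^k$.

The entries of this $r$ are points of $L\setminus N$. Replacing $\chi_{A_{r_{\lambda(j)}}}$ by $\theta_{r_{\lambda(j)}}$ for $j\in\dom\lambda$ gives a tuple $f'\in C_0(L)^m$ that agrees with $f^r$ on $N$. Thus $G(f^r)=G(f')$ on $D^n$. Let $x\in L^n$ have coordinates $r_{\kappa(i)}$ for $i\in\dom\kappa$ and $x_i$ otherwise. Every neighborhood of $x$ contains some $O^l(r)$. Since $r\in B$, the function $G(f')\in C_0(L^n)$ is discontinuous at $x$, a contradiction.
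\end{proof}

We next compare the gluing property with the collapsing property of \cite{Can}. This comparison is not needed for the results in the Introduction. The locally countable space of cardinality $\aleph_1$ constructed under $\clubsuit$ in \cite[Theorem 3.6]{Can} has the following two features.
\begin{itemize}
\item[(C1)] Every countable set lies in a countable clopen set.
\item[(C2)] If $k\ge1$ and the points $z_i^\alpha$ ($0\le i\le k$, $\alpha<\omega_1$) are all distinct, then the tuples $(z_0^\alpha,\dots,z_k^\alpha)$ accumulate at a point $(b_1,b_1,b_2,\dots,b_k)$ with $b_1,\dots,b_k\in L$ distinct.
\end{itemize}
The first holds because the space has a continuous finite-to-one map onto $\omega_1$. For the second, pass to an uncountable subfamily, append a new last coordinate to each tuple, and apply the collapsing property \cite[Definitions 3.4 and 3.5]{Can} to the partition $\{0,1\},\{2\},\dots,\{k+1\}$.

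\begin{proposition}\label{prop:collapsing}
If $L$ satisfies \textup{(C1)} and \textup{(C2)}, then $L$ has the gluing property.
\end{proposition}

\begin{proof}
Suppose that $G$ has no countable gluing set. Choose distinct points $u_\alpha,v_\alpha$ and $x^\alpha,\bar x^\alpha,f^\alpha$ as for \eqref{eq:failure}, with $\|f_j^\alpha\|\le1$. Put $\varphi_\alpha(f)=G(f)(x^\alpha)-G(f)(\bar x^\alpha)$. We may assume that $|\varphi_\alpha(f^\alpha)|>\varepsilon$ for a fixed $\varepsilon>0$.

By Lemma \ref{lem:ext}, there are a finite set $W_\alpha$, containing the coordinates of $x^\alpha$ and $\bar x^\alpha$, and functions $w_j^\alpha:W_\alpha\to\mathbb Q\cap[-1,1]$ with $w_j^\alpha(u_\alpha)=w_j^\alpha(v_\alpha)$, such that $|\varphi_\alpha(f)|>\varepsilon$ whenever each $f_j$ has norm at most $1$ and extends $w_j^\alpha$.

Refine to a $\Delta$-system with root $W$, and take a countable clopen set $C\supset W$. After refining again, the sets $W_\alpha\setminus W=\{u_\alpha,v_\alpha,z_2^\alpha,\dots,z_k^\alpha\}$ miss $C$. We may also assume that the bijections $W_\alpha\to W_\beta$ that fix $W$ and respect these enumerations carry $w_j^\alpha,x^\alpha,\bar x^\alpha$ to $w_j^\beta,x^\beta,\bar x^\beta$.

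By (C2), a net of tuples $(u_\alpha,v_\alpha,z_2^\alpha,\dots,z_k^\alpha)$ converges to $(b_1,b_1,b_2,\dots,b_k)$, where the $b_i$ are distinct and lie outside $C$. Choose $f_j\in C_0(L)$ of norm at most $1$ that agrees with $w_j^\alpha$ on $W$, equals $w_j^\alpha(u_\alpha)$ near $b_1$, and equals $w_j^\alpha(z_i^\alpha)$ near $b_i$ for $i\ge2$. These values do not depend on $\alpha$. Along the net, eventually $|\varphi_\alpha(f)|>\varepsilon$, while $x^\alpha$ and $\bar x^\alpha$ have the same limit in $L^n$. This contradicts the continuity of $G(f)$.
\end{proof}

\section{Auxiliary results on multilinear operators}\label{sec:aux}

Fix $m,n\ge0$ and write $\Pi=\Pi(m,n)$. We attach to a multilinear operator one coefficient for each $\pi\in\Pi$, and show that an operator with a countable gluing set can be expanded in terms of its coefficients.

Let $\pi\in\Pi$ and $\ran\pi\subset S\subset[n]$. For $f\in\ell_\infty(L)^m$ and $x\in L^S$, put
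\[f^\pi(x)=\prod_{j\in\dom\pi}f_j(x_{\pi(j)}).\]
Given tuples of functions $h=(h_i)_{i\in S}$ and $g=(g_j)_{j\in U_\pi}$, let $(h\circ\pi,g)$ be the $m$-tuple whose $j$-th entry is $h_{\pi(j)}$ for $j\in\dom\pi$ and $g_j$ otherwise.

Fix points $y^\alpha\in L^n$, $\alpha<\omega_1$, such that all the $y_i^\alpha$ are distinct, and put $\chi^\alpha=(\chi_{\{y_i^\alpha\}})_{i\in[n]}$. Fix also an ultrafilter $\mathcal U$ on $\omega_1$ containing all co-countable sets.

\begin{definition}
The \emph{$\pi$-coefficient} of a multilinear operator $G:C_0(L)^m\to C_0(L^n)$ is given by
\[c_\pi(G)(g)(a)=\lim_{\alpha\to\mathcal U}G(\chi^\alpha\circ\pi,g)(y^\alpha|_{\ran\pi},a)\qquad\bigl(g\in C_0(L)^{U_\pi},\ a\in L^{V_\pi}\bigr).\]
\end{definition}

The limit exists by boundedness. It is linear in $G$ and multilinear in $g$, and $c_\emptyset(G)=G$. At this stage we do not claim that it is continuous in $a$.

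\begin{lemma}\label{lem:bounded}
Let $M$ be a countable gluing set for $G$, let $f\in\ell_\infty(L)^m$, and let $u\in L\setminus M$.
\begin{itemize}
\item[(1)] If $v\in L\setminus M$ is different from $u$ and $f_j(u)=f_j(v)$ for all $j$, then $G(f)(x)=G(f)(\bar x)$ for all $(u,v)$-adjacent $x,\bar x$.
\item[(2)] If $f_j(u)=0$ for all $j$, then $G(f)(x)=0$ whenever $u$ is a coordinate of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The tuple $f$ is the pointwise limit of a bounded net in $C_0(L)^m$ whose members agree with $f$ on any prescribed finite set. By Lemma \ref{lem:ext}, we may therefore assume that $f\in C_0(L)^m$. Then (1) is the definition. For (2), use Lemma \ref{lem:sep} to choose $v\notin M\cup\coz(f)\cup\{u\}$ such that $G(f)$ vanishes at every point having $v$ as a coordinate, and apply (1).
\end{proof}

\begin{theorem}\label{thm:expansion}
Let $M$ be a countable gluing set for $G:C_0(L)^m\to C_0(L^n)$, and let $S\subset[n]$. For all $f\in C_0(L)^m$, $x\in(L\setminus M)^S$ and $a\in L^{[n]\setminus S}$,
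\begin{equation}\label{eq:expansion}
G(f)(x,a)=\sum_{\pi\in\Pi,\ \ran\pi=S}f^\pi(x)\,c_\pi(G)(f|_{U_\pi})(a).
\end{equation}
\end{theorem}

\begin{proof}
Let $N$ be a countable set that determines the form $G(\cdot)(x,a)$ and contains $M$, $\coz(f)$ and the coordinates of $x$. For all but countably many $\alpha$, no coordinate of $y^\alpha$ lies in $N$. Fix such an $\alpha$ and put
\[f'_j=f_j+\sum_{i\in S}f_j(x_i)\chi_{\{y_i^\alpha\}}\qquad(j\in[m]).\]
Then $f'$ agrees with $f$ on $N$, and $f'_j(x_i)=f'_j(y_i^\alpha)$ for all $j$ and all $i\in S$. By Lemma \ref{lem:bounded}(1), we can replace the coordinates $x_i$ by $y_i^\alpha$ one at a time. Expanding by multilinearity, we get
\begin{align*}
G(f)(x,a)=G(f')(x,a)&=G(f')(y^\alpha|_S,a)\\
&=\sum_{\ran\pi\subset S}f^\pi(x)\,G(\chi^\alpha\circ\pi,f|_{U_\pi})(y^\alpha|_S,a).
\end{align*}
If $i\in S\setminus\ran\pi$, then all entries of $(\chi^\alpha\circ\pi,f|_{U_\pi})$ vanish at $y_i^\alpha$, so the term indexed by $\pi$ is zero by Lemma \ref{lem:bounded}(2). Only the terms with $\ran\pi=S$ remain. Taking the limit along $\mathcal U$ gives \eqref{eq:expansion}.
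\end{proof}

For $\sigma\in\Pi$ and a multilinear operator $R:C_0(L)^{U_\sigma}\to C_0(L^{V_\sigma})$, the multilinear version of \eqref{eq:lift} is
\begin{equation}\label{eq:multilift}
R^{[\sigma]}(f)(x)=f^\sigma(x)\,R(f|_{U_\sigma})(x|_{V_\sigma}).
\end{equation}
Since $f^\sigma\in C_0(L^{\ran\sigma})$ for $f\in C_0(L)^m$, this defines a multilinear operator from $C_0(L)^m$ to $C_0(L^n)$. The coefficients of these operators form a triangular system.

\begin{lemma}\label{lem:triangular}
Suppose that $R$ has separable range. Then $R^{[\sigma]}$ has a countable gluing set, and $c_\sigma(R^{[\sigma]})=R$. Moreover, $c_\pi(R^{[\sigma]})=0$ whenever $\pi\ne\sigma$ and $|\ran\pi|\ge|\ran\sigma|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sep}, there is a countable $N\subset L$ such that the form $R(\cdot)(b)$ is zero for every $b\notin N^{V_\sigma}$. Enlarge $N$ so that it also determines the countably many nonzero forms $R(\cdot)(b)$.

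Then $N$ is a gluing set. Indeed, let $u,v\notin N$ and $f_j(u)=f_j(v)$ for all $j$, and change the $i$-th coordinate of $x$ from $u$ to $v$. If $i\in V_\sigma$, both values of \eqref{eq:multilift} are zero. If $i\in\ran\sigma$, neither factor changes.

By the uniqueness in Lemma \ref{lem:ext}, formula \eqref{eq:multilift} holds for all $f\in\ell_\infty(L)^m$. Fix $\pi$, $g\in C_0(L)^{U_\pi}$ and $a\in L^{V_\pi}$. For all but countably many $\alpha$, the coordinates of $y^\alpha$ avoid $N$, $\coz(g)$ and the coordinates of $a$. For such $\alpha$, put $f=(\chi^\alpha\circ\pi,g)$ and $x=(y^\alpha|_{\ran\pi},a)$. If $\pi=\sigma$, then $R^{[\sigma]}(f)(x)=R(g)(a)$, so $c_\sigma(R^{[\sigma]})=R$.

For general $\pi$, suppose that $R^{[\sigma]}(f)(x)\ne0$. If $j\in\dom\pi$, then $f_j$ vanishes on $N$, so $j\notin U_\sigma$. Hence $f_j(x_{\sigma(j)})\ne0$, which means $x_{\sigma(j)}=y^\alpha_{\pi(j)}$ and so $\sigma(j)=\pi(j)$. If $j\in\dom\sigma\setminus\dom\pi$, then $x_{\sigma(j)}\in\coz(g)$, so $\sigma(j)\notin\ran\pi$. Thus either $\sigma=\pi$, or $\ran\sigma$ properly contains $\ran\pi$.
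\end{proof}

\section{Operators on $C_0(L^n)$}\label{sec:operators}

In this section $L$ has the gluing property, and $X$ and $Y$ are separable Banach spaces. To treat the linear and multilinear problems together, we consider multilinear operators
\[G:C_0(L)^m\times X\to C_0(L^n,Y).\]
We say that $G$ is \emph{induced} by an operator $T$ defined on $C_0(L^m,X)$ if $G(f,e)=T(f_1\otimes\dots\otimes f_m\otimes e)$. In that case $G$ determines $T$, and $G$ has separable range exactly when $T$ does. For $e\in X$ and $\psi\in Y^*$, put
\[G_{e,\psi}(f)=\psi\circ G(f,e).\]
This is an operator of the kind studied in Section \ref{sec:aux}.

We use the same terminology for $R:C_0(L)^{U_\pi}\times X\to C_0(L^{V_\pi},Y)$, and set
\[R^{[\pi]}(f,e)(x)=f^\pi(x)\,R(f|_{U_\pi},e)(x|_{V_\pi}).\]
Then $(R^{[\pi]})_{e,\psi}=(R_{e,\psi})^{[\pi]}$. If $R$ is induced by an operator, then $R^{[\pi]}$ is induced by the lift \eqref{eq:lift} of that operator.

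Fix a linear order $\prec$ on $\Pi$ such that $\sigma\prec\pi$ in each of the following two cases:
\begin{itemize}
\item $|\ran\sigma|>|\ran\pi|$;
\item $|\ran\sigma|=|\ran\pi|$ and $|\dom\sigma|<|\dom\pi|$.
\end{itemize}
The empty map comes last. We remove the components of $G$ in this order, and the next lemma is the step that is repeated.

\begin{lemma}\label{lem:step}
Let $\pi\in\Pi$, and suppose that $c_\sigma(G_{e,\psi})=0$ for all $\sigma\prec\pi$, $e\in X$ and $\psi\in Y^*$. Then there is a multilinear operator $R:C_0(L)^{U_\pi}\times X\to C_0(L^{V_\pi},Y)$ with separable range such that
\[R_{e,\psi}=c_\pi(G_{e,\psi})\qquad(e\in X,\ \psi\in Y^*).\]
If $G$ is induced by an operator, then so is $R$.
\end{lemma}

\begin{proof}
Let $e$ range over a countable dense subset of $X$, and $\psi$ over a countable subset of $Y^*$ that separates the points of $Y$. Choose a countable gluing set for each corresponding $G_{e,\psi}$, and let $M$ be their union. For $u,v,f,x,\bar x$ as in Definition \ref{def:gluing}, we then have $G(f,e)(x)=G(f,e)(\bar x)$ for every $e\in X$. So $M$ is a gluing set for all the operators $G_{e,\psi}$.

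Put $S=\ran\pi$. A \emph{probe} for $g\in C_0(L)^{U_\pi}$ is a pair $(y,h)$ such that:
\begin{itemize}
\item $y\in L^S$ has distinct coordinates, all outside $M\cup\coz(g)$;
\item $h\in C_0(L)^S$, $\|h_i\|=h_i(y_i)=1$, and $h_i(y_{i'})=0$ for $i'\ne i$.
\end{itemize}
Since $L$ is uncountable, any finitely many tuples $g$ have a common probe. Given a probe for $g$, put $f=(h\circ\pi,g)\in C_0(L)^m$ and define
\begin{equation}\label{eq:R}
R(g,e)=G(f,e)(y,\cdot)\in C_0(L^{V_\pi},Y).
\end{equation}
By Theorem \ref{thm:expansion}, for $a\in L^{V_\pi}$ and $\psi\in Y^*$,
\[\psi\bigl(R(g,e)(a)\bigr)=\sum_{\ran\sigma=S}f^\sigma(y)\,c_\sigma(G_{e,\psi})(f|_{U_\sigma})(a).\]
By the choice of $y$ and $h$, we have $f^\sigma(y)=0$ unless $\sigma$ is a restriction of $\pi$. A proper restriction with range $S$ precedes $\pi$, so its coefficient is zero. As $f^\pi(y)=1$, we obtain
\[\psi\bigl(R(g,e)(a)\bigr)=c_\pi(G_{e,\psi})(g)(a).\]
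Consequently $R(g,e)$ does not depend on the probe, and $R$ is multilinear. Formula \eqref{eq:R} gives $\|R\|\le\|G\|$.

Suppose that $a_i\notin M$ for some $i\in V_\pi$. Apply Theorem \ref{thm:expansion} at the point $(y,a)$, this time with the set $S\cup\{i\}$. Every partial map with this range precedes $\pi$, so $\psi(G(f,e)(y,a))=0$ for all $\psi$. Thus all values of $R$ vanish outside $M^{V_\pi}$, and $R$ has separable range by Lemma \ref{lem:sep}.

Finally, suppose that $G$ is induced by $T$. Consider a finite sum $w=\sum_k\bigotimes_{j\in U_\pi}g_j^k\otimes e_k$, and take a common probe $(y,h)$ for the tuples $g^k$. The function $H=\bigotimes_{j\in\dom\pi}h_{\pi(j)}$ has norm $1$, so
\[\Bigl\|\sum_kR(g^k,e_k)\Bigr\|=\|T(H\otimes w)(y,\cdot)\|\le\|T\|\,\|w\|.\]
Therefore $w\mapsto\sum_kR(g^k,e_k)$ is well defined and extends to an operator on $C_0(L^{U_\pi},X)$.
\end{proof}

\begin{theorem}\label{thm:decomposition}
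Let $L$ have the gluing property and let $X,Y$ be separable. For every multilinear operator $G:C_0(L)^m\times X\to C_0(L^n,Y)$ there are unique multilinear operators $R_\pi:C_0(L)^{U_\pi}\times X\to C_0(L^{V_\pi},Y)$ with separable range such that
\[G=\sum_{\pi\in\Pi}R_\pi^{[\pi]}.\]
If $G$ is induced by an operator, then so is every $R_\pi$.
\end{theorem}

\begin{proof}
We construct $R_\pi$ by recursion along $\prec$. At stage $\pi$ we require that
\[G'=G-\sum_{\sigma\prec\pi}R_\sigma^{[\sigma]}\]
satisfy $c_\sigma(G'_{e,\psi})=0$ for all $\sigma\prec\pi$ and all $e,\psi$. This is vacuous at the first stage. Let $R_\pi$ be the operator obtained by applying Lemma \ref{lem:step} to $G'$. By Lemma \ref{lem:triangular}, subtracting $R_\pi^{[\pi]}$ from $G'$ makes the $\pi$-coefficients zero and leaves the earlier coefficients unchanged. So the recursion continues.

After the last stage, the remainder $G''$ satisfies $G''_{e,\psi}=c_\emptyset(G''_{e,\psi})=0$ for all $e,\psi$. Hence $G''=0$. If $G$ is induced by an operator, then Lemma \ref{lem:step} shows inductively that every $G'$ and every $R_\pi$ is too.

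For uniqueness, suppose that $\sum_\sigma R_\sigma^{[\sigma]}=0$, where the $R_\sigma$ have separable range and are not all zero. Let $\pi$ be the first index with $R_\pi\ne0$. By Lemma \ref{lem:triangular}, for all $e$ and $\psi$,
\[0=c_\pi\Bigl(\sum_{\sigma\succeq\pi}\bigl((R_\sigma)_{e,\psi}\bigr)^{[\sigma]}\Bigr)=(R_\pi)_{e,\psi}.\]
So $R_\pi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:multi}]
Let $L$ be the space of Theorem \ref{thm:construction}. Theorem \ref{thm:multi} is the case $X=Y=\R$ of Theorem \ref{thm:decomposition}. For Theorem \ref{thm:main}, apply Theorem \ref{thm:decomposition} to the multilinear operator induced by $T$. Both existence and uniqueness carry over to $T$, because an operator is determined by its values on elementary tensors. The assertion about $c_0$ follows from Lemma \ref{lem:sep}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:square}]
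We go through the nine members of $\Pi(2,2)$. For the two bijections, $R_\pi$ is a scalar, and we get $pI$ and $qJ$. For the constant maps on $[2]$ with values $1$ and $2$, the operator $R_\pi:\R\to C_0(L)$ is given by a function, and we get $M_g$ and $N_h$. The maps $2\mapsto2$, $2\mapsto1$, $1\mapsto2$ and $1\mapsto1$, each defined at one point, give the terms containing $R_1$, $R_2$, $R_3$ and $R_4$, respectively. The empty map gives $S$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:triangular}, every sum as in Theorem \ref{thm:multi} has a countable gluing set. So, for uncountable, locally countable, locally compact spaces, the conclusion of Theorem \ref{thm:multi} is equivalent to the gluing property. By Proposition \ref{prop:collapsing}, the decompositions in Theorems \ref{thm:main} and \ref{thm:multi} also hold, for all $m$ and $n$, for the space constructed under $\clubsuit$ in \cite{Can}.
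\end{remark}

\section{The geometry of $C_0(L^n)$}\label{sec:geometry}

We continue to assume that $L$ has the gluing property. Let $T:C_0(L^m,X)\to C_0(L^n,Y)$ be an operator, where $X$ and $Y$ are separable. By Lemma \ref{lem:sep}, there is a countable $N\subset L$ such that the terms with $V_\pi\ne\emptyset$ contribute nothing on $(L\setminus N)^n$. Only the surjective partial maps remain. If $m<n$ there are none, and if $m=n$ they form the symmetric group $\mathfrak S_n$. Thus, for all $f$ and all $x\in(L\setminus N)^n$,
\begin{equation}\label{eq:tail}
T(f)(x)=\begin{cases}0&\text{if }m<n,\\ \sum_{\sigma\in\mathfrak S_n}R_\sigma(f(x\circ\sigma))&\text{if }m=n,\end{cases}
\end{equation}
where each $R_\sigma$ is an operator from $X$ to $Y$.

Candido showed that his space $C_0(L\times L)$ is not isomorphic to its square \cite[Theorem 6.1]{Can}. His argument, evaluation on the diagonal, now yields a cancellation law.

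\begin{theorem}\label{thm:cancel}
Let $m,n\ge1$ and let $X,Y$ be nonzero separable Banach spaces.
\begin{itemize}
\item[(1)] If $m<n$, no operator from $C_0(L^m,X)$ to $C_0(L^n,Y)$ has dense range.
\item[(2)] If $C_0(L^n,Y)$ is isomorphic to a quotient of $C_0(L^n,X)$, then $Y$ is isomorphic to a quotient of $X$.
\item[(3)] $C_0(L^m,X)\sim C_0(L^n,Y)$ if and only if $m=n$ and $X\sim Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) follows at once from \eqref{eq:tail}. If $m=n$, put $\tau(T)=\sum_{\sigma\in\mathfrak S_n}R_\sigma$. For all $u$ outside a countable set and all $f$,
\[T(f)(u,\dots,u)=\tau(T)\bigl(f(u,\dots,u)\bigr).\]
Evaluation at a point maps $C_0(L^n,X)$ onto $X$, and likewise for $Y$. So this identity characterizes $\tau(T)$, and $\tau(T)$ is surjective whenever $T$ is. This proves (2). The identity also shows that $\tau$ preserves compositions and identity operators, so it sends isomorphisms to isomorphisms. Together with (1), this gives the nontrivial implication in (3).
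\end{proof}

For spaces of finite height, the terms that do not permute the coordinates can be characterized by a factorization property. For $\sigma\in\mathfrak S_n$, write $I_\sigma(f)(x)=f(x\circ\sigma)$. When $n=1$, the next statement is the conclusion of the theorem of Koszmider and Laustsen.

\begin{theorem}
Suppose that $L$ has finite height, and let $n\ge1$. Let $\mathcal I$ be the set of operators on $C_0(L^n)$ that factor through $C_0(L^{n-1},c_0)$. Every operator on $C_0(L^n)$ can be written uniquely as
\[T=\sum_{\sigma\in\mathfrak S_n}a_\sigma I_\sigma+S\qquad(a_\sigma\in\R,\ S\in\mathcal I).\]
The set $\mathcal I$ is a closed ideal, and the quotient of the algebra of operators on $C_0(L^n)$ by $\mathcal I$ is isomorphic to the group algebra $\R[\mathfrak S_n]$.
\end{theorem}

\begin{proof}
Since $C_0(L^{n-1},c_0)$ is isomorphic to its square, $\mathcal I$ is an ideal. Suppose that $\pi\in\Pi(n,n)$ is not a permutation. By Lemma \ref{lem:sep}, $R_\pi$ factors through $c_0$, so $R_\pi^{[\pi]}$ factors through $C_0(L^{\ran\pi},c_0)$. As $|\ran\pi|\le n-1$, this space is isomorphic to a complemented subspace of $C_0(L^{n-1},c_0)$: fix the additional coordinates at an isolated point. This proves existence.

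If $S\in\mathcal I$, the first case of \eqref{eq:tail} gives a countable $N$ such that all functions in the range of $S$ vanish on $(L\setminus N)^n$. Evaluating at a point of this set with distinct coordinates, we get
\[\sum_\sigma|a_\sigma|\le\Bigl\|\sum_\sigma a_\sigma I_\sigma+S\Bigr\|.\]
So the scalars $a_\sigma$ are unique and depend continuously on $T$, and $\mathcal I$ is closed. Finally, $I_\sigma I_\rho=I_{\sigma\circ\rho}$, which identifies the quotient algebra.
\end{proof}

\begin{remark}
The height $2$ in Theorem \ref{thm:main} is the least possible. Indeed, if $L$ is uncountable and discrete, then $C_0(L)$ has a projection with non-separable range and kernel. Nor can the cardinality $\cc$ of our separable example of height $2$ be replaced by $\aleph_1$ in ZFC. By \cite{Sailing}, $\mathrm{MA}(\aleph_1)$ implies that $C(K)$ is isomorphic to its square for every separable scattered compact space $K$ of height $3$ and weight $\aleph_1$. The one-point compactification $K$ of such an example would be a space of this kind. Since $C(K)\sim C_0(L)$, this would contradict Theorem \ref{thm:cancel}(3).
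\end{remark}

\begin{thebibliography}{99}

\bibitem{AcuTensor} A. Acuaviva, \emph{Operators on injective tensor products of separable Banach spaces and spaces with few operators}, preprint, 2025.

\bibitem{AcuPoset} A. Acuaviva, \emph{$C(K)$-spaces with few operators relative to posets}, arXiv:2511.22339.

\bibitem{AH} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. \textbf{206} (2011), 1--54.

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. \textbf{19} (1960), 53--62.

\bibitem{Sailing} F. Cabello S\'anchez, J. M. F. Castillo, W. Marciszewski, G. Plebanek and A. Salguero-Alarc\'on, \emph{Sailing over three problems of Koszmider}, J. Funct. Anal. \textbf{279} (2020), 108571.

\bibitem{CanAlpha} L. Candido, \emph{On Banach spaces of the form $C_0(\alpha\times L)$ with few operators}, Banach J. Math. Anal. \textbf{15} (2021), no. 2.

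\bibitem{Can} L. Candido, \emph{Few operators on Banach spaces $C_0(L\times L)$}, Topology Appl. \textbf{375} (2025); arXiv:2409.10477.

\bibitem{CanBil} L. Candido, \emph{Few bilinear operators on spaces of continuous functions}, arXiv:2510.05322.

\bibitem{EKM} F. van Engelen, K. Kunen and A. W. Miller, \emph{Two remarks about analytic sets}, Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, 1989, 68--72.

\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Kos} P. Koszmider, \emph{On decompositions of Banach spaces of continuous functions on Mr\'owka's spaces}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2137--2146.

\bibitem{KL} P. Koszmider and N. J. Laustsen, \emph{A Banach space induced by an almost disjoint family, admitting only few operators and decompositions}, Adv. Math. \textbf{381} (2021), 107613.

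\bibitem{KZ} P. Koszmider and P. Zieli\'nski, \emph{Complementation and decompositions in some weakly Lindel\"of Banach spaces}, J. Math. Anal. Appl. \textbf{376} (2011), 329--341.

\bibitem{Mar} W. Marciszewski, \emph{A function space $C(K)$ not weakly homeomorphic to $C(K)\times C(K)$}, Studia Math. \textbf{88} (1988), 129--137.

\bibitem{Mro} S. Mr\'owka, \emph{Some set-theoretic constructions in topology}, Fund. Math. \textbf{94} (1977), 83--92.

\bibitem{Ryan} R. A. Ryan, \emph{Introduction to Tensor Products of Banach Spaces}, Springer, 2002.

\bibitem{Se} Z. Semadeni, \emph{Banach Spaces of Continuous Functions, Vol. I}, PWN, Warsaw, 1971.

\bibitem{Shelah} S. Shelah, \emph{A Banach space with few operators}, Israel J. Math. \textbf{30} (1978), 181--191.

\end{thebibliography}

\end{document}
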